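\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\BH}{\mathbb{H}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Lip}{\mathrm{Lip}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Restriction lower bounds in higher codimension]{Lower bounds for restrictions of eigenfunctions on hyperbolic manifolds to submanifolds of higher codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a closed hyperbolic $n$-manifold, and let $\Sigma$ be a compact $k$-dimensional submanifold of $\BH^n$. We bound from below the $L^2$-norms of Laplace eigenfunctions on the isometric images of $\Sigma$ in $X$.

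The quantum ergodic restriction theorem gives such bounds when $k=n-1$. We treat all $k>(n-1)/2$, which includes codimension two when $n\geq4$. Along any quantum ergodic sequence, the squared norm is at least $1-\frac{n-1}{2k}-o(1)$ times its mean value, outside a set of positions of $\Sigma$ whose measure tends to zero. Without quantum ergodicity, every eigenfunction has norm bounded below for a positive proportion of the positions.

The main step is a bound for the mass of an eigenfunction on sets of small Hausdorff content, valid simultaneously at all scales down to the wavelength.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Consider a closed Riemannian manifold $M$ of dimension $n$, and a Laplace eigenfunction $\psi$ on $M$ with frequency $\lambda$ and $\|\psi\|_2=1$. One can test the distribution of $\psi$ by restricting it to a submanifold $Y$ of dimension $k$. The general upper bounds are those of Burq, G\'erard and Tzvetkov \cite{BGT}:
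\begin{equation}\label{eq:BGT}
\|\psi\|_{L^2(Y)}\ll
\begin{cases}
\lambda^{1/4}&\text{if }k=n-1,\\
\lambda^{1/2}\sqrt{\log\lambda}&\text{if }k=n-2,\\
\lambda^{(n-1-k)/2}&\text{if }k\leq n-3.
\end{cases}
\end{equation}
These exponents are attained on the round sphere. For improvements under curvature or arithmetic assumptions, see for example \cite{Chen,Marshall}.

Much less is known about lower bounds. Bourgain and Rudnick \cite{BR} proved that $\|\psi\|_{L^2(Y)}\gg1$ for large $\lambda$ on curved analytic hypersurfaces in the standard tori of dimensions two and three. Ghosh, Reznikov and Sarnak \cite{GRS} obtained lower bounds for Hecke--Maass forms on closed horocycles and on certain geodesic segments of the modular surface. Galkowski and Zelditch \cite{GZ} bounded from below the Cauchy data on curves in negatively curved surfaces. Suppose that the geodesic flow of $M$ is ergodic and that the hypersurface $Y$ satisfies an asymmetry condition. Then the quantum ergodic restriction theorem of Toth and Zelditch \cite{TZ}, see also Dyatlov and Zworski \cite{DZ}, implies that
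\begin{equation}\label{eq:QER}
\liminf_{j\to\infty}\|\psi_j\|_{L^2(Y)}^2\geq\frac{|Y|}{|M|}
\end{equation}
along a density one subsequence of any orthonormal eigenbasis. Here $|\cdot|$ denotes volume.

All of these results concern hypersurfaces. The proofs of \eqref{eq:QER} use that a set of geodesics of positive measure crosses $Y$, whereas almost every geodesic misses a submanifold of codimension at least two. The difference is visible on the sphere. A highest weight spherical harmonic is negligible outside a tube of radius about $\lambda^{-1/2}$ around a great circle, and only a proportion of about $\lambda^{-(n-1-k)/2}$ of the rotated copies of $Y$ meet this tube. If $k\leq n-2$, its restriction to a typical copy is therefore smaller than any power of $\lambda$.

This raises the question whether a uniform lower bound such as \eqref{eq:QER} holds on typical submanifolds of codimension at least two when the curvature is negative. We know of no earlier result of this kind. We answer the question affirmatively for hyperbolic manifolds and all $k>(n-1)/2$.

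\subsection{Restrictions in higher codimension}
Let $G=\mathrm{SO}_0(n,1)$ with $n\geq2$, let $\Gamma\subset G$ be a torsion-free cocompact lattice, and put $X=\Gamma\backslash\BH^n$. We make no arithmetic assumption. From now on $\lambda>0$ is the spectral parameter of $\psi$, so that
\[
\Delta\psi+\big(\tfrac{(n-1)^2}{4}+\lambda^2\big)\psi=0,\qquad\|\psi\|_2=1.
\]
A sequence $\psi_j$ with $\lambda_j\to\infty$ is called \emph{quantum ergodic} if, for every classical pseudodifferential operator $P$ of order zero, $\langle P\psi_j,\psi_j\rangle$ tends to the Liouville average of the principal symbol of $P$. Every orthonormal eigenbasis has a quantum ergodic subsequence of density one \cite{Sh,Ze,CdV}.

Fix a compact smooth submanifold $\Sigma\subset\BH^n$ of dimension $1\leq k\leq n-1$, possibly with boundary. For example, $\Sigma$ may be a totally geodesic disc of any radius. Its positions in $X$ are parametrized by $\Gamma\backslash G$, which we equip with the invariant probability measure $\mathbf P$. Define
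\[
R_\psi(g)=\frac{|X|}{|\Sigma|}\int_\Sigma|\psi(gy)|^2\,dy,\qquad g\in\Gamma\backslash G.
\]
The mean value of $R_\psi$ is $1$.

\begin{theorem}\label{thm:main}
Suppose that $k>(n-1)/2$, and let $\psi_j$ be a quantum ergodic sequence on $X$. For any $\epsilon>0$,
\[
\lim_{j\to\infty}\mathbf P\Big(R_{\psi_j}\geq1-\frac{n-1}{2k}-\epsilon\Big)=1.
\]
\end{theorem}

\begin{corollary}\label{cor:basis}
Suppose that $k>(n-1)/2$, and let $\{\psi_j\}$ be an orthonormal eigenbasis of $L^2(X)$, ordered by eigenvalue. For almost every $g$ there is a set of indices of upper density one along which
\[
\liminf_{j\to\infty}\int_\Sigma|\psi_j(gy)|^2\,dy\geq\Big(1-\frac{n-1}{2k}\Big)\frac{|\Sigma|}{|X|}.
\]
\end{corollary}

Our second result has no exceptional eigenfunctions, and applies to every $k$.

\begin{theorem}\label{thm:all}
If $k>(n-1)/2$, there is $c=c(X,\Sigma)>0$ such that every $\psi$ with $\lambda$ sufficiently large satisfies
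\[
\mathbf P(R_\psi\geq c)\geq c.
\]
If $k\leq(n-1)/2$ and $\epsilon>0$, there is $c=c(X,\Sigma,\epsilon)>0$ such that every $\psi$ with $\lambda$ sufficiently large satisfies
\[
\mathbf P(R_\psi\geq c)\geq c\,\lambda^{k-\frac{n-1}{2}-\epsilon}.
\]
\end{theorem}

For $k\leq n-2$, the bound \eqref{eq:BGT} gives only $\mathbf P(R_\psi\geq1/2)\gg\lambda^{-(n-1-k)}/\log\lambda$, and the example above shows that Theorem \ref{thm:all} fails on the sphere. For curves in dimension three we obtain the proportion $\lambda^{-\epsilon}$, against $\lambda^{-1/2}$ on $S^3$. We do not prove a uniform bound when $k\leq(n-1)/2$, and we do not prove that $R_{\psi_j}\to1$. Some positions must be excluded in general, since eigenfunctions can vanish identically on the fixed set of an isometry.

\subsection{Sets of small Hausdorff content}
A set of dimension less than $n-k$ misses a typical copy of $\Sigma$. We must therefore show that $\psi$ cannot place all of its mass on such a set, even when the set depends on $\lambda$.

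\begin{theorem}\label{thm:content}
Let $1\leq\sigma<(n+1)/2$, and let $\psi_j$ be eigenfunctions on $X$ with $\lambda_j\to\infty$. Let $E_j$ be a union of balls with radii $r_{j,i}\geq\lambda_j^{-1}$, and suppose that $\sum_ir_{j,i}^\sigma\to0$. Then
\begin{equation}\label{eq:content}
\limsup_{j\to\infty}\int_{E_j}|\psi_j|^2\leq\frac{n-1}{2(n-\sigma)}.
\end{equation}
If the sequence is quantum ergodic, then for every continuous $\phi\geq0$,
\begin{equation}\label{eq:contentlocal}
\limsup_{j\to\infty}\int_{E_j}\phi\,|\psi_j|^2\leq\frac{n-1}{2(n-\sigma)}\cdot\frac1{|X|}\int_X\phi.
\end{equation}
\end{theorem}

The closest earlier work is that of Anantharaman \cite{An} and Anantharaman and Nonnenmacher \cite{AN}. By \cite{AN}, every semiclassical measure on $X$ has entropy at least $(n-1)/2$. The constant in \eqref{eq:content} is the one corresponding to this entropy. A weak limit, however, retains no information about shrinking scales, and small scale quantum ergodicity \cite{Han,HR} reaches only radii that are negative powers of $\log\lambda$. The point of Theorem \ref{thm:content} is that it allows all radii between $\lambda^{-1}$ and $1$ at the same time.

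\subsection{Outline of the proof for Theorem \ref{thm:main}}
Choose $\sigma$ slightly larger than $n-k$, and call a ball of small radius $r$ heavy if it carries mass more than $r^\sigma$. There are few heavy balls, so Theorem \ref{thm:content} shows that a definite amount of mass survives when they are removed. What survives has bounded $(n-k)$-dimensional energy. A second moment computation, as in the slicing theorems of Marstrand and Mattila \cite{Mattila}, shows that this part of the mass is seen by most copies of $\Sigma$. These steps are carried out in Section \ref{sec:restr}.

The proof of Theorem \ref{thm:content} uses different arguments on the two sides of the scale $\lambda^{-1/2}$, which is the width of a Gaussian beam. In Section \ref{sec:below} we use short time dispersion to show that a set has negligible mass if it is sparse in every ball of this radius. That reduces the problem to balls of radius at least $\lambda^{-1/2+\beta}$, for some small $\beta>0$.

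For these larger balls we use the geodesic flow. A geodesic with a given past that meets a given ball of radius $r$ has its future determined for a time $\log(1/r)$. In Section \ref{sec:geod} we turn this observation into an exponential moment bound for the time spent near $E_j$. In Section \ref{sec:above} we transfer the bound to $\psi$. We expand a damped wave propagator as a sum over chains of wave packets and estimate the sum absolutely, as in the pressure bounds of \cite{An,NZ,Schenck}. We then interpolate with the undamped propagator and differentiate at the endpoint. This last device is the one behind the entropic uncertainty principle \cite{MU} used in \cite{AN}. The result is a form of the entropy bound that is uniform over observables varying almost at the beam scale.

\section{Notation}

We write $A\ll B$ or $A=O(B)$ if $|A|\leq CB$ for a constant $C$, which may depend on $X$, on $\Sigma$, and on parameters fixed before $\lambda\to\infty$. A quantity is \emph{negligible} if it is $O(\lambda^{-A})$ for every $A$. We always take $\lambda$ large, and we put
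\[
m=n-1,\qquad w=\lambda^{-1/2}.
\]

\subsection{Sets and functions}
The open $r$-neighborhood of $E\subset X$ is denoted by $E^{(r)}$. The norm $\|f\|_{\Lip}$ is the sum of $\sup|f|$ and the Lipschitz constant of $f$. We identify vectors with covectors, and regard functions on $X$ as functions on the unit tangent bundle $SX$.

\subsection{The geodesic flow}
Let $\varphi_t$ be the geodesic flow on $SX$, and let $dv$ be the Liouville probability measure. We use $d$ for the distances on $\BH^n$, $X$ and $SX$. The following facts are standard consequences of the horospherical coordinates.
\begin{itemize}
\item[(F1)] The map $\varphi_t$ has Lipschitz constant $O(e^{|t|})$.
\item[(F2)] Given $u,v\in SX$, there is $v'$ with $d(\varphi_tv',\varphi_tv)\ll d(u,v)$ for all $t\leq0$, and $d(\varphi_tv',\varphi_tu)\ll d(u,v)$ for all $t\geq0$.
\item[(F3)] For $0<r\leq1$ and $T\geq0$, the set of $v'$ with $d(\varphi_tv',\varphi_tv)\leq r$ for all $0\leq t\leq T$ has measure $\gg r^{2n-1}e^{-mT}$.
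\end{itemize}

\section{\texorpdfstring{$L^2$}{L2}-norms of restrictions}\label{sec:restr}

\subsection{Main estimates}
We deduce all of our results from two propositions, which are proved in Sections \ref{sec:below} and \ref{sec:above}.

\begin{proposition}\label{prop:below}
Let $0<\beta<1/4$ and $\lambda^{-1}\leq r\leq\lambda^{-\beta}w$. Suppose that a Borel set $E\subset X$ satisfies
\begin{equation}\label{eq:sparse}
|E^{(r)}\cap B(x,w)|\leq\lambda^{-2n\beta}(r/w)^{m/2}w^n\qquad\text{for all }x\in X.
\end{equation}
Then $\int_E|\psi|^2\ll_\beta\lambda^{-\beta/2}$.
\end{proposition}

\begin{proposition}\label{prop:above}
Let $0<\beta<1/4$. Theorem \ref{thm:content} holds under the additional assumption that all the radii $r_{j,i}$ are at least $\lambda_j^{-1/2+\beta}$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:content}]
Take $\sigma<\sigma'<(n+1)/2$ and $\beta=(\sigma'-\sigma)/(20n)$. We omit the index $j$. For each dyadic $r=2^l\lambda^{-1}<\lambda^\beta w$ with $l\geq0$, let $E_r$ be the union of the given balls with radius in $[r,2r)$. There are at most $r^{-\sigma}$ of them. Put $r'=\min(r,\lambda^{-\beta}w)$, so that $r'\geq\lambda^{-2\beta}r$ and $|E_r^{(r')}|\ll r^{n-\sigma}$. Call a point $x\in E_r$ \emph{rich} if
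\[
|E_r^{(r')}\cap B(x,3w)|>\lambda^{-2n\beta}(r'/w)^{m/2}w^n,
\]
and \emph{poor} otherwise.

If a ball of radius $w$ meets the $r'$-neighborhood of a poor point $x$, then it lies in $B(x,3w)$. Hence the poor points satisfy \eqref{eq:sparse} with $r'$ in place of $r$. By Proposition \ref{prop:below}, their mass summed over all $r$ is $O(\lambda^{-\beta/2}\log\lambda)$.

A maximal $6w$-separated set of rich points has cardinality
\[
\ll r^{n-\sigma}\lambda^{2n\beta}(w/r')^{m/2}w^{-n}
\leq\lambda^{3n\beta}(r/w)^{\frac{n+1}2-\sigma}w^{-\sigma}
\leq\lambda^{4n\beta}w^{-\sigma}.
\]
The balls of radius $\lambda^\beta w$ around these points cover all rich points. Summed over all $r$, the $\sigma'$-th powers of their radii contribute
\[
\ll\lambda^{5n\beta}w^{\sigma'-\sigma}\log\lambda=\lambda^{-5n\beta}\log\lambda.
\]
We apply Proposition \ref{prop:above}, with exponent $\sigma'$, to these balls together with the given balls of radius at least $\lambda^\beta w$. Letting $\sigma'\to\sigma$ finishes the proof.
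\end{proof}

\subsection{Removing the heavy balls}

\begin{lemma}\label{lem:prune}
Let $1\leq\sigma\leq n$, $\Lambda\geq1$ and $\lambda^{-1}\leq r_0\leq1$. There is a union $E$ of balls with radii $r_i\in[\lambda^{-1},5r_0]$ and $\sum_ir_i^\sigma\leq5^n/\Lambda$, such that $f=1_{X\setminus E}|\psi|^2$ satisfies
\begin{equation}\label{eq:frostman}
\int_{B(x,r)}f\ll\Lambda\min(r^\sigma,\lambda^{n-\sigma}r^n)\qquad\text{for }x\in X,\ 0<r\leq r_0/2.
\end{equation}
\end{lemma}

\begin{proof}
Consider the balls of radius $r\in[\lambda^{-1},r_0]$ on which $|\psi|^2$ has mass more than $\Lambda r^\sigma$. The Vitali lemma gives a disjoint subfamily whose fivefold dilates cover all of them. Let $E$ be the union of these dilates. The bound for $\sum r_i^\sigma$ follows from $\|\psi\|_2=1$.

For $x\notin E$, the interior elliptic estimate at scale $\lambda^{-1}$ gives
\[
|\psi(x)|^2\ll\lambda^n\int_{B(x,1/\lambda)}|\psi|^2\leq\Lambda\lambda^{n-\sigma}.
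\]
This proves \eqref{eq:frostman} for $r\leq\lambda^{-1}$. If $\lambda^{-1}\leq r\leq r_0/2$ and $B(x,r)$ is not contained in $E$, then its mass is at most $\Lambda r^\sigma$ by construction.
\end{proof}

Let $\varsigma\geq0$ be a smooth function with compact support in the interior of $\Sigma$. For a bounded real Borel function $f$ on $X$, define
\[
Z_\varsigma f(g)=\int_\Sigma f(gy)\varsigma(y)\,dy.
\]

\begin{lemma}\label{lem:second}
If the support of $\varsigma$ has sufficiently small diameter, there is a continuous function $\kappa$ on $(0,\infty)$, vanishing for $r\geq1/2$ and satisfying $0\leq\kappa(r)\ll r^{k-n}$, such that
\[
\|Z_\varsigma f\|_{L^2(\mathbf P)}^2=\iint_{X\times X}f(x)f(x')\kappa(d(x,x'))\,dx\,dx'.
\]
\end{lemma}

\begin{proof}
The group $G$ acts transitively on pairs of points at a given distance. Hence
\[
\int f(gy)f(gy')\,d\mathbf P(g)=\frac1{|X|}\int_Xf(x)\,(A_{d(y,y')}f)(x)\,dx,
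\]
where $A_r$ is the average over spheres of radius $r$. When $y\neq y'$ are close, the gradient of $d(y,\cdot)$ along $\Sigma$ at $y'$ has length at least $1/2$. By the coarea formula, the image of $\varsigma(y)\varsigma(y')\,dy\,dy'$ under $d$ has a density that is continuous on $(0,\infty)$ and is $O(r^{k-1})$. We may assume that it is supported below $1/2$ and below the injectivity radius. Dividing it by $|X|$ and by the area of the sphere of radius $r$ gives $\kappa$.
\end{proof}

If $f\geq0$ satisfies \eqref{eq:frostman} for all $r\leq1/2$, with $\Lambda$ fixed, then a dyadic decomposition gives
\begin{equation}\label{eq:energy}
\int_{B(x,\rho)}f(x')\kappa(d(x,x'))\,dx'\ll
\begin{cases}
\rho^{\sigma+k-n}&\text{if }\sigma>n-k,\\
\lambda^{n-k-\sigma}&\text{if }\sigma<n-k.
\end{cases}
\end{equation}

\subsection{The lower bounds}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $k>m/2$, we can choose $n-k<\sigma<\sigma'<(n+1)/2$. Put $\theta=1-\frac{m}{2(n-\sigma')}$. The measures $|\psi_j|^2dx$ converge weakly to $dx/|X|$. So if $r_j\geq\lambda_j^{-1}$ tends to zero slowly enough, we have $\int_{B(x,r)}|\psi_j|^2\ll r^n$ for all $x$ and all $r\geq r_j/2$, uniformly in $j$.

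Let $E_j$ and $f_j$ be given by Lemma \ref{lem:prune} with $\Lambda=1$ and $r_0=r_j$. Then $f_j$ satisfies \eqref{eq:frostman} for all $r\leq1/2$. The sum of the $\sigma'$-th powers of the radii in $E_j$ is $O(r_j^{\sigma'-\sigma})$. It suffices to prove the theorem along subsequences on which $f_j\,dx$ converges weakly. By \eqref{eq:contentlocal} with exponent $\sigma'$, the limit is $f\,dx$ for some $f$ with
\[
\theta/|X|\leq f\leq1/|X|.
\]

Apply Lemma \ref{lem:second} to $f_j-f$, and split $\kappa$ with a continuous cutoff at distance $\rho$. The part near the diagonal contributes $O(\rho^{\sigma+k-n})$ by \eqref{eq:energy}, uniformly in $j$. The other part is a continuous kernel on $X\times X$, so its contribution tends to zero. Therefore $Z_\varsigma f_j\to Z_\varsigma f$ in $L^2(\mathbf P)$. A partition of unity removes the assumption that $\varsigma$ has small support. For $0\leq\varsigma\leq1$ we have
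\[
R_{\psi_j}\geq\frac{|X|}{|\Sigma|}Z_\varsigma f_j,\qquad
\frac{|X|}{|\Sigma|}Z_\varsigma f\geq\frac{\theta}{|\Sigma|}\int_\Sigma\varsigma.
\]
The theorem follows on taking $\int\varsigma$ close to $|\Sigma|$ and $\sigma'$ close to $n-k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:basis}]
Let $D_j=\max(0,1-\frac m{2k}-R_{\psi_j})$. By quantum ergodicity and Theorem \ref{thm:main}, the averages $J^{-1}\sum_{j\leq J}D_j$ tend to zero in $L^1(\mathbf P)$. They therefore tend to zero almost everywhere along a sequence $J_l$ with $J_l/J_{l-1}\to\infty$. Write $\epsilon_l(g)$ for the average at $J=J_l$, and keep the indices $J_{l-1}<j\leq J_l$ with $D_j(g)\leq\epsilon_l(g)^{1/2}$. By Markov's inequality these form a set of upper density one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
If $k>m/2$, choose $n-k<\sigma<(n+1)/2$. Otherwise we may assume $\epsilon<1/2$, and we take $\sigma=(n+1)/2-\epsilon$. Put $c_1=\frac12\big(1-\frac m{2(n-\sigma)}\big)>0$.

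Apply Lemma \ref{lem:prune} with $r_0=1$. There is a fixed $\Lambda$ such that $\int_Xf\geq c_1$ whenever $\lambda$ is large, for otherwise a sequence with $\Lambda\to\infty$ would contradict \eqref{eq:content}. Fix a nonzero $\varsigma\leq1$ with small support, and let $Z=Z_\varsigma f$. The mean $\overline Z$ of $Z$ is $\gg1$, and the Cauchy--Schwarz inequality gives
\[
\mathbf P(Z\geq\overline Z/2)\geq\frac{\overline Z^{\,2}}{4\|Z\|_2^2}.
\]
By Lemma \ref{lem:second} and \eqref{eq:energy}, $\|Z\|_2^2$ is $O(1)$ in the first case and $O(\lambda^{m/2-k+\epsilon})$ in the second. Since $R_\psi\gg Z$, both assertions follow.
\end{proof}

\section{Estimates of oscillatory integrals}

\subsection{Nonstationary phase}
We use integration by parts in the following rescaled form. Let $b$ be smooth and supported in a ball of bounded radius in $\BR^n$, and let $\Theta$ be a real phase. Suppose that on the support of $b$,
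\[
|\nabla^lb|\ll B\ell^{-l}\quad(l\geq0),\qquad|\nabla\Theta|\gg q,\qquad|\nabla^l\Theta|\ll q\,\ell^{1-l}\quad(l\geq2).
\]
Then
\begin{equation}\label{eq:nonstat}
\int b\,e^{i\lambda\Theta}\ll_AB(\lambda q\ell)^{-A}.
\end{equation}

\subsection{The wave kernel}
Fix an even function $h\in C_c^\infty(-1,1)$ with $h\geq0$ and $\int h=1$, whose Fourier transform $\widehat h(s)=\int h(u)e^{-isu}du$ is nonnegative. Let $w\leq\tau\leq1$ and $t\in\BR$. Define $U_t$ to be the operator on $L^2(X)$ that multiplies an eigenfunction with spectral parameter $s\geq0$ by
\[
e^{it(\lambda-s)}\,\widehat h(\tau(s-\lambda)),
\]
and annihilates the eigenfunctions with $s\in i(0,m/2]$. Then
\begin{equation}\label{eq:U}
\|U_t\|\leq1,\qquad U_t^*=U_{-t},\qquad U_t\psi=\psi.
\end{equation}

\begin{lemma}\label{lem:kernel}
Suppose that $4\tau\leq t\leq\log\lambda$. Up to an operator of negligible norm, $U_t$ is the integral operator $K_t$ with kernel
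\[
\sum_{\gamma\in\Gamma}e^{i\lambda d(x,\gamma y)}\,b_t(d(x,\gamma y)),
\]
where $b_t$ is supported in $[t-3\tau,t+3\tau]$ and satisfies
\begin{equation}\label{eq:symbol}
b_t^{(l)}\ll_l\tau^{-1-l}(\lambda/\sinh t)^{m/2}.
\end{equation}
\end{lemma}

\begin{proof}
The even function $Q(u)=\tau^{-1}h((|u|-t)/\tau)e^{i\lambda|u|}$ has Fourier transform
\[
e^{it(\lambda-s)}\widehat h(\tau(s-\lambda))+e^{it(\lambda+s)}\widehat h(\tau(s+\lambda)).
\]
As $\lambda\tau\geq\lambda^{1/2}$, this differs negligibly from the multiplier of $U_t$ on $[0,\infty)\cup i(0,m/2]$. The corresponding radial kernel on $\BH^n$ is the inverse Abel transform of $Q$; see \cite[\S2]{APV}. With $\mathcal D=(\sinh u)^{-1}\partial_u$, its value at distance $r$ is a constant multiple of
\[
\mathcal D^{m/2}Q(r)\quad(n\text{ odd}),\qquad
\int_r^\infty\frac{\mathcal D^{n/2}Q(u)\sinh u}{\sqrt{\cosh u-\cosh r}}\,du\quad(n\text{ even}).
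\]
For odd $n$ the lemma follows at once.

Let $n$ be even. For $u>0$ we have $\mathcal D^{n/2}Q(u)=e^{i\lambda u}Q_1(u)$, where $Q_1$ is supported in $|u-t|\leq\tau$ and $Q_1^{(l)}\ll\tau^{-1-l}(\lambda/\sinh t)^{n/2}$. We also have
\[
\cosh u-\cosh r=2\sinh\tfrac{u-r}2\,\sinh\tfrac{u+r}2.
\]
The kernel vanishes for $r\geq t+\tau$. It is negligible for $r\leq t-2\tau$, since each integration by parts gains a factor $\lambda\tau$. For $|r-t|\leq3\tau$, the substitution $u=r+y$ turns it into
\[
e^{i\lambda r}\int_0^\infty e^{i\lambda y}y^{-1/2}Q_2(r,y)\,dy.
\]
Here $Q_2$ vanishes for $y\geq4\tau$, and its derivatives of order $l$ are $O(\tau^{-1-l}\lambda^{n/2}(\sinh t)^{-m/2})$. Since $\int_0^Ye^{i\lambda y}y^{-1/2}dy\ll\lambda^{-1/2}$ uniformly in $Y$, one integration by parts gives \eqref{eq:symbol} for the integral and its derivatives in $r$. We obtain $b_t$ by inserting a cutoff at scale $\tau$ that equals $1$ for $|r-t|\leq2\tau$. The discarded kernel is negligible and is supported in a ball of volume $\lambda^{O(1)}$.
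\end{proof}

\section{Bounds below the beam scale}\label{sec:below}

This section is a $TT^*$ argument for short times. It does not use the hyperbolicity of the flow.

\begin{proof}[Proof of Proposition \ref{prop:below}]
Choose a smooth function $\omega$ with $1_E\leq\omega\leq1_{E^{(r)}}$ and $\nabla^l\omega\ll r^{-l}$. Put
\[
\tau=r/w\in[w,\lambda^{-\beta}],\qquad J=\lceil\lambda^{\beta/2}\rceil,\qquad S=J^{-2}\sum_{l,l'=1}^JU_{4(l-l')\tau}.
\]
The multiplier of $S$ is nonnegative and equals $1$ at $\lambda$. Therefore
\[
\|\omega\psi\|_2^4=|\langle\omega^2\psi,\psi\rangle|^2\leq\langle S\omega^2\psi,\omega^2\psi\rangle\leq\|\omega S\omega\|\,\|\omega\psi\|_2^2.
\]
The terms $l=l'$ contribute at most $1/J$ to $\|\omega S\omega\|$. By \eqref{eq:U} and Lemma \ref{lem:kernel}, it remains to prove that
\begin{equation}\label{eq:goal}
\|\omega K_t\omega\|\ll\lambda^{-\beta}\qquad\text{for }4\tau\leq t\leq4J\tau.
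\end{equation}

Here $t\to0$, and $d(x,y)$ is comparable to $t$ on the support of the kernel. After a fixed partition of unity, we may work in a small ball around the origin of the Klein model, in which geodesics are straight lines. Let
\[
\vartheta=\min\big(1,\lambda^{\beta}/(\lambda r)\big),\qquad\text{so that}\qquad r\leq w\leq\vartheta\tau\leq\lambda^\beta w.
\]
Take a smooth partition of unity $\{\zeta_p\}$ on $S^{n-1}$, adapted to boundedly overlapping caps of radius $\vartheta$. Let $T_p$ be the operator obtained by multiplying the kernel of $\omega K_t\omega$ by $\zeta_p\big(\frac{x-y}{|x-y|}\big)$.

If one variable in the kernel of $T_p$ is fixed, the other lies in a tube of length $O(t)$ and radius $O(\vartheta t)$. This tube is covered by $O((t/w)(\vartheta t/w)^m)$ balls of radius $w$. By \eqref{eq:sparse}, its intersection with $E^{(r)}$ has volume $O(\lambda^{-2n\beta}\tau^{m/2}t(\vartheta t)^m)$. Schur's test and \eqref{eq:symbol} now give
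\[
\|T_p\|\ll\lambda^{-2n\beta}(t/\tau)^{1+m/2}(\lambda\vartheta^2\tau^2)^{m/2}
\ll\lambda^{-2n\beta}J^{1+m/2}\lambda^{m\beta}\ll\lambda^{-\beta}.
\]

If $\vartheta=1$ there are $O(1)$ caps, and \eqref{eq:goal} follows. Otherwise, consider two caps $p,p'$ at distance at least $\vartheta$. The kernels of $T_p^*T_{p'}$ and $T_pT_{p'}^*$ are integrals over a point $z$, with phase $\pm\lambda(d(z,y)-d(z,x))$. The geodesics from $z$ to $x$ and to $y$ make an angle $\gg\vartheta$, so the gradient of $d(z,y)-d(z,x)$ has length $\gg\vartheta$. Its derivatives of order $l\geq2$ are $O(t^{1-l})$, which is $O(\vartheta r^{1-l})$ because $r\leq\vartheta t$. The amplitude is smooth at scale $\min(r,\tau,\vartheta t)=r$. Since $\lambda\vartheta r=\lambda^\beta$, both kernels are negligible by \eqref{eq:nonstat}.

There are $\lambda^{O(1)}$ caps, and each is within distance $\vartheta$ of $O(1)$ others. The Cotlar--Stein lemma gives \eqref{eq:goal}.
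\end{proof}

\section{Geodesics in \texorpdfstring{$\BH^n$}{Hn}}\label{sec:geod}

The next proposition involves no eigenfunctions. It is important that its constants do not depend on the smallest radius.

\begin{proposition}\label{prop:moment}
Let $1\leq\sigma<n$ and $a=n-\sigma$. Let $L\geq1$ and $0<p\leq\min(1,a)$. There is $\delta>0$ with the following property. Suppose that $E\subset X$ is a union of balls whose radii satisfy $\sum_ir_i^\sigma\leq\delta$, and put
\[
\Omega=\Big\{v\in SX:\int_0^L1_E(\varphi_tv)\,dt>1\Big\}.
\]
Then for all $T\geq0$,
\[
\int_{SX}\exp\Big(a\int_0^T1_\Omega(\varphi_tv)\,dt\Big)\,dv\leq2e^{pT}.
\]
\end{proposition}

\begin{proof}
In the upper half-space model, let $v_y$ be the downward unit vector at $(y,1)$, where $y\in\BR^m$. Its geodesic is $t\mapsto(y,e^{-t})$. For integers $N\geq0$, define
\[
Z(N)=\sup_{g\in G}\int_{[0,1]^m}\exp\Big(a\int_0^{N\log2}1_\Omega(\varphi_tgv_y)\,dt\Big)\,dy.
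\]
For each $y$, the map $g\mapsto gv_y$ sends $\mathbf P$ to the Liouville measure. It is therefore enough to show that $Z(N)\leq2^{pN}$.

Fix $g$. For $l\geq1$, let $E_l$ be the union of the balls with $2^{-l-1}<r_i\leq2^{-l}$. There are $O(\delta2^{l\sigma})$ of them, and $E=\bigcup_lE_l$ if $\delta$ is small. Let $Y_l$ be the union of those dyadic cubes of side $2^{-l}$ in $[0,1]^m$ that contain a point $y$ with
\[
\int_0^{L+1}1_{E_l}(\varphi_tgv_y)\,dt>\frac1{2l^2}.
\]
The geodesics belonging to two points of one cube stay within distance $O_L(2^{-l})$ up to time $L+1$. So for every $y\in Y_l$, the geodesic spends time at least $1/(2l^2)$ in an $O_L(2^{-l})$-neighborhood of $E_l$. This neighborhood has volume $O_L(\delta2^{-al})$. The region $[0,1]^m\times[e^{-L-1},1]$ has bounded diameter, so its translate by $g$ covers each point of $X$ at most $O_L(1)$ times. Integrating over this region gives
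\begin{equation}\label{eq:Yl}
|Y_l|\leq C_L\,\delta\,l^22^{-al}.
\end{equation}

If $y$ lies in no $Y_l$, its geodesic spends time less than $1$ in $E$ during $[0,L+1]$. Then $\varphi_tgv_y\notin\Omega$ for $0\leq t\leq\log2$. If $y\in Y_l$, we bound $1_\Omega$ by $1$ up to time $l\log2$. A dyadic cube of side $2^{-l}$ at height $2^{-l}$ is the image, under an element of $G$, of the unit cube at height $1$. Hence, for $N\geq1$, the integral defining $Z(N)$ is at most
\[
Z(N-1)+\sum_{l<N}|Y_l|\,2^{al}Z(N-l)+\sum_{l\geq N}|Y_l|\,2^{aN}.
\]
We have $Z(0)=1$. By induction, \eqref{eq:Yl} and the assumption $p\leq a$,
\[
Z(N)\leq2^{pN}\Big(2^{-p}+C_L\,\delta\sum_{l\geq1}l^22^{-pl}\Big).
\]
The last factor is at most $1$ when $\delta$ is small.
\end{proof}

\section{Bounds above the beam scale}\label{sec:above}

We now prove Proposition \ref{prop:above}. In this section $U_t$ and $K_t$ are defined with $\tau=w$.

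\subsection{Decomposition into wave packets}
Let $\mathcal X$ be a maximal $w$-separated subset of $X$. For $x\in\mathcal X$, choose real functions $\chi_x\in C_c^\infty(B(x,2w))$ with $\sum_x\chi_x^2=1$ and $\nabla^l\chi_x\ll w^{-l}$. Take normal coordinates $y\in\BR^n$ at $x$, and write the volume element as $\rho(y)\,dy$. For $\alpha=(x,\xi)\in\mathcal X\times w\BZ^n$, put
\[
e_\alpha(y)=(2\pi w)^{-n/2}\chi_x(y)\rho(y)^{-1/2}e^{i\lambda\xi\cdot y}.
\]
The numbers $\langle f,e_\alpha\rangle$ are the Fourier coefficients of $\chi_x\rho^{1/2}f$ on a cube of side $2\pi w$. Thus $Wf=(\langle f,e_\alpha\rangle)_\alpha$ defines an isometry from $L^2(X)$ into $\ell^2$. Let $c=W\psi$. For $\xi\neq0$ put $v_\alpha=(x,\xi/|\xi|)\in SX$, and define a measure on $SX$ by
\[
\nu=\sum_{\alpha:\ \xi\neq0}|c_\alpha|^2\delta_{v_\alpha}.
\]

Fix $0<\eta<1/8$ and let $w_0=\lambda^\eta w$. Let $\cA$ be the finite set of $\alpha$ with $\big||\xi|-1\big|\leq w_0$. We note that
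\begin{equation}\label{eq:count}
\#\{\alpha\in\cA:d(v_\alpha,v)\leq Cw_0\}\ll_C\lambda^{2n\eta}\qquad\text{for all }v\in SX.
\end{equation}
For a given $t$, we write $\alpha\to\alpha'$ if $\alpha,\alpha'\in\cA$ and there is $u\in SX$ with
\[
d(u,v_\alpha)\leq C_0w_0,\qquad d(\varphi_tu,v_{\alpha'})\leq C_0w_0.
\]
Here $C_0$ is a sufficiently large constant.

\begin{lemma}\label{lem:matrix}
Let $1\leq t\leq\frac14\log\lambda$. Up to an operator of negligible norm, $WU_tW^*$ is a matrix $M_t$ whose entry $M_t(\alpha',\alpha)$ is $O(e^{-mt/2})$ if $\alpha\to\alpha'$, and is zero otherwise.
\end{lemma}

\begin{proof}
We may replace $U_t$ by $K_t$. Let $\alpha=(x,\xi)$ and $\alpha'=(x',\xi')$, and fix a lift of $x$ to $\BH^n$. Then $\langle K_te_\alpha,e_{\alpha'}\rangle$ is a sum over the lifts of $x'$ at distance $t+O(w)$ from it, of which there are $O(e^{mt})$. Each term is an integral over two balls of radius $2w$, with phase
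\[
\lambda\big(d(y',y)+\xi\cdot y-\xi'\cdot y'\big)
\]
and an amplitude that is smooth at scale $w$. By \eqref{eq:symbol}, each term is
\[
\ll w^{-1}(\lambda/\sinh t)^{m/2}w^n\ll e^{-mt/2}.
\]

Let $u$ and $u'$ be the initial and final unit vectors of the geodesic joining the two lifts. After division by $\lambda$, the gradients of the phase in $y$ and $y'$ are $\xi-u+O(w)$ and $u'-\xi'+O(w)$. Since $t\geq1$, the higher derivatives of $d$ in either variable are bounded. Put $q=\max(|\xi-u|,|\xi'-u'|)$. If $q>w_0$, then \eqref{eq:nonstat} in the appropriate variable shows that the term is $O((q/w)^{-A})$ for every $A$. The sum of all such terms, over all lifts and all $\alpha,\alpha'$, is negligible.

Let $M_t$ consist of the remaining terms. For these $q\leq w_0$, so $\alpha\to\alpha'$. By (F1), the lift of $x'$ lies within $O(e^tw_0)=o(1)$ of a point depending only on $\alpha$ and $t$. Hence each entry contains at most one term.
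\end{proof}

By \eqref{eq:U} and Lemma \ref{lem:matrix}, the following hold up to negligible errors:
\begin{equation}\label{eq:M}
\|M_t\|\leq1,\qquad M_tc=c,\qquad M_t^*c=c,\qquad c=1_\cA c.
\end{equation}

\begin{lemma}\label{lem:nu}
The measure $\nu$ has the following properties.
\begin{enumerate}
\item If $f$ is Lipschitz on $X$, then $\nu(f)=\int_Xf|\psi|^2+O(w\|f\|_{\Lip})$.
\item If $f$ is Lipschitz on $SX$ and $t\geq0$, then $\nu(f\circ\varphi_t)=\nu(f)+O_\epsilon(e^t\lambda^{-1/2+\epsilon}\|f\|_{\Lip})$.
\item Along a quantum ergodic sequence, $\nu$ converges weakly to the Liouville measure.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from \eqref{eq:M} and the identity $\sum_\xi|c_{(x,\xi)}|^2=\|\chi_x\psi\|_2^2$.

For (2), first let $1\leq t\leq2$. Write $[f]$ for the diagonal matrix with entries $1_\cA(\alpha)f(v_\alpha)$. By \eqref{eq:M}, the difference $\nu(f)-\nu(f\circ\varphi_t)$ equals
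\[
\big\langle([f]M_t-M_t[f\circ\varphi_t])c,c\big\rangle
\]
up to a negligible multiple of $\sup|f|$. The matrix here has entries $O(w_0\|f\|_{\Lip})$. By \eqref{eq:count}, it has $O(\lambda^{2n\eta})$ nonzero entries in each row and column. Schur's test proves the claim, as $\eta$ is arbitrary and $\nu$ does not depend on it. For $t<1$, compare both sides with $\nu(f\circ\varphi_{t+1})$. For $t>2$, iterate and use (F1).

For (3), let $D$ be a differential operator of order $l$ with principal symbol $s_D$. In normal coordinates at $x$, the difference
\[
\lambda^{-l}\chi_x\rho^{1/2}D\psi-s_D\big(x,(i\lambda)^{-1}\partial_y\big)(\chi_x\rho^{1/2}\psi)
\]
is supported in $B(x,2w)$ and is $O\big(w\sum_{l'\leq l}\lambda^{-l'}|\nabla^{l'}\psi|\big)$. Indeed, the coefficients of $D$ vary by $O(w)$, and a derivative falling on $\chi_x$ costs $(\lambda w)^{-1}=w$. Summing over $x$ and using Parseval's identity, we find that $\lambda^{-l}WD\psi$ differs from $(s_D(x,\xi)c_{(x,\xi)})_{x,\xi}$ by $O(w)$ in $\ell^2$. Pairing with $1_\cA c$ gives
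\[
\lambda^{-l}\langle D\psi,\psi\rangle=\nu(s_D)+O(w_0).
\]
The left side tends to $\int_{SX}s_D\,dv$, by quantum ergodicity applied to $D(1-\Delta)^{-l/2}$. The functions $s_D$ span a dense subspace of $C(SX)$, so (3) follows.
\end{proof}

\subsection{A uniform entropy inequality}
For a function $V$ independent of $\lambda$, the next proposition is a dual form of the entropy bound of \cite{AN}.

\begin{proposition}\label{prop:entropy}
Fix $0<\beta<1/4$, $p>0$ and $\epsilon>0$. Let $V:SX\to[0,m]$ satisfy $\|V\|_{\Lip}\leq\lambda^{1/2-\beta}$ and
\begin{equation}\label{eq:pressure}
\int_{SX}\exp\Big(\int_0^TV(\varphi_tv)\,dt\Big)\,dv\leq2e^{pT}\qquad\text{for all }T\geq0.
\end{equation}
If $\lambda$ is large in terms of $X,\beta,p,\epsilon$, then $\nu(V)\leq m/2+p+2\epsilon$.
\end{proposition}

\begin{proof}
Let $N$ be a large integer and $\eta<\beta/4$ a small number, both to be chosen independently of $\lambda$. Put
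\[
t_0=\tfrac\beta2\log\lambda,\qquad T=Nt_0,\qquad\Phi=\int_0^{t_0}(m-V)\circ\varphi_t\,dt.
\]
Then $0\leq\Phi\leq mt_0$, and $\|\Phi\|_{\Lip}\ll\lambda^{1/2-\beta/2}$ by (F1). Lemma \ref{lem:nu}(2) gives
\begin{equation}\label{eq:mean}
\nu(\Phi)=t_0(m-\nu(V))+O(1).
\end{equation}
Consider the finite exponential sum
\[
F(z)=\big\langle(M_{t_0}[e^{-z\Phi}])^Nc,c\big\rangle.
\]
It is entire and bounded in the strip $0\leq\operatorname{Re}z\leq1$. By \eqref{eq:M}, we have $|F(z)|\leq1+O(\lambda^{-1})$ when $\operatorname{Re}z=0$.

When $\operatorname{Re}z=1$, Lemma \ref{lem:matrix} gives
\begin{equation}\label{eq:chains}
|F(z)|\ll_Ne^{-mT/2}\sum_{\alpha_0\to\cdots\to\alpha_N}\exp\Big(-\sum_{l=0}^{N-1}\Phi(v_{\alpha_l})\Big).
\end{equation}
A chain in this sum determines $N$ orbit segments of length $t_0$, each ending within $O(w_0)$ of the start of the next. Applying (F2) $N-1$ times, we find one orbit that follows all of them within $O_N(w_0)$. By (F3), if $C_N$ is large enough, the set
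\[
\big\{v\in SX:d(\varphi_{lt_0}v,v_{\alpha_l})\leq C_Nw_0\text{ for }0\leq l\leq N\big\}
\]
has measure $\gg w_0^{2n-1}e^{-mT}\geq\lambda^{-n}e^{-mT}$. Since $w_0\|\Phi\|_{\Lip}\ll1$, every $v$ in this set satisfies
\[
\sum_{l=0}^{N-1}\Phi(v_{\alpha_l})=mT-\int_0^TV(\varphi_tv)\,dt+O_N(1).
\]
By \eqref{eq:count}, a given $v$ lies in the sets of at most $O_N(\lambda^{2n\eta(N+1)})$ chains. Combining these facts with \eqref{eq:chains} and \eqref{eq:pressure}, we get
\[
|F(z)|\ll_N\lambda^{n+4n\eta N}e^{(p-m/2)T}
=\exp\Big(\Big(p-\frac m2+\frac{2n}{N\beta}+\frac{8n\eta}\beta\Big)T\Big).
\]
Choose $N$ and $\eta$ so that the last two terms in the inner bracket have sum at most $\epsilon/2$. Then $|F(z)|\leq e^{(p-m/2+\epsilon)T}$ on $\operatorname{Re}z=1$, for large $\lambda$. The three lines theorem now yields
\begin{equation}\label{eq:three}
|F(z)|\leq(1+O(\lambda^{-1}))\,e^{z(p-m/2+\epsilon)T}\qquad\text{for }0\leq z\leq1.
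\end{equation}

We take $z=T^{-2}$. Expanding each $e^{-z\Phi}$ to first order and using \eqref{eq:M}, we have
\[
F(z)=1-zN\nu(\Phi)+O_N(T^{-2}).
\]
Comparison with \eqref{eq:three} gives $N\nu(\Phi)\geq(m/2-p-\epsilon)T-O(1)$. By \eqref{eq:mean}, this says that
\[
\nu(V)\leq m/2+p+\epsilon+O(1/\log\lambda).\qedhere
\]
\end{proof}

\subsection{Estimates for unions of balls}

\begin{proof}[Proof of Proposition \ref{prop:above}]
We omit the index $j$, and $o(1)$ refers to $j\to\infty$. Put $a=n-\sigma\in(0,m]$, and fix $L\geq2$. Let $E^*$ be obtained from $E$ by doubling each radius. The function
\[
\chi(x)=\max\big(0,\,1-\lambda^{1/2-\beta}d(x,E)\big)
\]
satisfies $1_E\leq\chi\leq1_{E^*}$. Define
\[
I=\int_0^L\chi\circ\varphi_t\,dt,\qquad V=a\min\big(1,\max(0,I-1)\big).
\]
Then $\|V\|_{\Lip}\ll_L\lambda^{1/2-\beta}$. Moreover $V\leq a1_\Omega$, where $\Omega$ is the set attached to $E^*$ in Proposition \ref{prop:moment}. The sum of the $\sigma$-th powers of the radii tends to zero. Hence, for every small fixed $p>0$, that proposition gives \eqref{eq:pressure} once $j$ is large. By Proposition \ref{prop:entropy}, with $\beta/2$ in place of $\beta$,
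\begin{equation}\label{eq:heavy}
\nu(\{I\geq2\})\leq\frac{\nu(V)}a\leq\frac m{2a}+o(1).
\end{equation}

Let $\phi:X\to[0,1]$ be smooth, with mean value $\overline\phi$, and put $\phi_L=L^{-1}\int_0^L\phi\circ\varphi_t\,dt$. By parts (1) and (2) of Lemma \ref{lem:nu},
\[
\int_E\phi|\psi|^2\leq\nu(\chi\phi)+o(1)=\nu\Big(\frac1L\int_0^L(\chi\phi)\circ\varphi_t\,dt\Big)+o(1).
\]
The time average on the right is at most $\phi_L$ everywhere, and at most $2/L$ where $I<2$. Using \eqref{eq:heavy}, we conclude that
\[
\int_E\phi|\psi|^2\leq\frac m{2a}\,\overline\phi+\nu(|\phi_L-\overline\phi|)+\frac2L+o(1).
\]
Taking $\phi=1$ and letting $L\to\infty$ proves \eqref{eq:content}.

For a quantum ergodic sequence, Lemma \ref{lem:nu}(3) shows that $\nu(|\phi_L-\overline\phi|)\to\|\phi_L-\overline\phi\|_{L^1(SX)}$. This norm tends to zero as $L\to\infty$, because the geodesic flow is ergodic. We obtain \eqref{eq:contentlocal} for smooth $\phi$ with values in $[0,1]$, and the general case follows by scaling and uniform approximation.
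\end{proof}

\end{document}
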